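\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.0cm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand*\R{\mathbb R}
\newcommand*\HH{\mathcal H}
\newcommand*\FM{\mathcal F_M}
\newcommand*\PA{\mathcal P_A}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\divergence{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assumptionsPhi}{Assumptions on $\Phi$}
\newtheorem*{assumptionsPsi}{Assumptions on $\Psi$}
\newtheorem*{assumptionsLambda}{Assumptions on $\lambda$}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\LARGE\textbf{A Short Proof of the Non-Linear Stability\\ of Spherical Models in MOND}}
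\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Frenkler proved that in MOND the energy-Casimir functionals of the collisionless Boltzmann equation and of the Euler equations have minimizers among spherically symmetric states, and that a unique minimizer is non-linearly stable against spherically symmetric perturbations. We give a short, self-contained proof under the same assumptions and for the same distance. We pass to the limit in the enclosed mass only, and write down the minimizer explicitly in terms of the limiting potential. One comparison then yields existence, the Euler-Lagrange equation and the strong convergence of minimizing sequences, for both equations at once. As a supplement we show that all admissible polytropes satisfy the uniqueness condition.
\end{abstract}

\section{Introduction}

The outer parts of galaxies rotate faster than the Newtonian attraction of their visible matter allows. The usual explanation is dark matter. The alternative of \citet{Milgrom1983}, called MOND, is to change the dynamics: a Newtonian acceleration $g_N$ far below a threshold $a_0$ is replaced by $\sqrt{a_0g_N}$; see \citet{FamaeyMcGaugh} for a review. An equilibrium of this theory can describe a real stellar system only if it survives small perturbations.

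For Newtonian gravity there is a well developed theory of non-linear stability \citep{GuoRein,Wolansky,Rein2003,Rein2007,LMR}. In MOND, spherical equilibria with finite mass and compact support were constructed by \citet{Rein2015}, and the first non-linear stability theorems are due to \citet{Frenkler}.\footnote{Statement numbers and comparisons refer to the preprint \emph{Non-Linear Stability of Spherical Models in MOND}, arXiv:2402.11043.} His proof first treats fluids. It obtains a minimizer from the Hardy-Littlewood-Sobolev inequality, weak compactness, Mazur's lemma and a compactness property of the Poisson equation. Separate arguments give the convergence of the fields in $L^{3/2}$ and the Euler-Lagrange equation. The result is then carried over to phase space by the reduction method of \citet{Rein2002,Rein2007}.

Here we prove the same theorems without these steps. Apart from Newton's shell theorem and the basic theorems of Lebesgue integration, the only tool is Helly's selection theorem: a uniformly bounded sequence of non-decreasing functions on an interval has a pointwise convergent subsequence.

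Several ingredients are borrowed. The energy-Casimir scheme and the distance $d$ go back to \citet{GuoRein}, and the enclosed mass was used as the unknown by \citet{Wolansky}. That the growth of the Mondian potential forces compact support was observed by \citet{Rein2015}. That the Mondian energy confines minimizing sequences, and that its Taylor remainder is of order $3/2$, are ideas of \citet{Frenkler}. Comparing a state with a function of the local energy in a given potential is central in \citet{LMR}, and moving a short way toward the minimizer of a linearized problem is the method of \citet{FrankWolfe}. Our contribution consists of the two observations described in Section \ref{sec ideas collisionless}.

Sections \ref{sec ideas collisionless} and \ref{sec ideas fluid} state the results informally. The complete proof occupies Section \ref{sec potential} (the potential energy), Section \ref{sec minimizers} (minimizers) and Section \ref{sec stability} (stability). Sections \ref{sec discussion} and \ref{sec unique} are supplements on which the proof does not depend. They discuss the assumptions and prove uniqueness for polytropes.

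\subsection{Main result and basic ideas - Collisionless models} \label{sec ideas collisionless}

A stellar system is described by a distribution function $f=f(t,x,v)\geq0$, $x,v\in\R^3$, which obeys the collisionless Boltzmann equation
\begin{equation} \label{boltzmann}
\partial_tf+v\cdot\nabla_xf-\nabla U^M_f\cdot\nabla_vf=0.
\end{equation}
Here $U^M_f$ is the Mondian potential of the density $\rho_f=\int f\diff v$. It is defined in Section \ref{sec potential}, together with the potential energy $E^M_{pot}$. We call $f$ spherically symmetric if it is invariant under simultaneous rotations of $x$ and $v$. We fix a mass $M>0$ and consider the functional
\[
\HH_B(f):=\iint\Big(\frac{|v|^2}{2}f+\Phi(f)\Big)\diff x\diff v+E^M_{pot}(\rho_f).
\]

\begin{assumptionsPhi}
$\Phi\in C^1([0,\infty))$ is strictly convex with $\Phi(0)=\Phi'(0)=0$, and $\Phi(s)\geq cs^{1+1/k}$ for large $s$, where $c>0$ and $0<k<3/2$.
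\end{assumptionsPhi}

We set $\phi:=(\Phi')^{-1}$ on $[0,\infty)$ and $\phi:=0$ on $(-\infty,0)$. This function is continuous, non-decreasing and unbounded.

\begin{thm}[Frenkler] \label{thm intro collisionless}
$\HH_B$ has a minimizer among the spherically symmetric $f\geq0$ of mass $M$. Every minimizer has the form $f_0=\phi(E_0-|v|^2/2-U^M_{f_0})$ with some $E_0\in\R$. If there is only one minimizer, it is non-linearly stable under spherically symmetric solutions of \eqref{boltzmann}.
\end{thm}

The precise statements are Theorems \ref{thm minimizers} and \ref{thm stability collisionless}. Two observations make the proof short.

The first concerns the mass $m(r)$ within radius $r$. A bound on $\HH_B$ implies
\[
m(r)\leq Ar^{3/4}\quad(r>0),\qquad M-m(r)\leq \frac{A}{\log r}\quad(r>1).
\]
The second bound improves the rate $(\log r)^{-2/3}$ of \citet[Lemma 3.4]{Frenkler}. The improvement matters, because its $3/2$-th power is integrable at infinity against $\diff r/r$. Thus pointwise convergence of the mass functions, which Helly's theorem provides, already gives convergence of the fields in both $L^2$ and $L^{3/2}$.

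The second is that no weak limit of a minimizing sequence $(f_j)$ is needed. The limit of the mass functions determines a potential $U$, and we \emph{define} $f_0:=\phi(E_0-|v|^2/2-U)$, with $E_0$ fixed by the mass. If $f_j$ stayed away from $f_0$, then replacing $f_j$ by $(1-\tau)f_j+\tau f_0$ would lower $\HH_B$ by an amount of order $\tau$, up to an error of order $\tau^{3/2}$. This is impossible along a minimizing sequence. So $f_j\to f_0$, and $f_0$ has the required form by construction.

\subsection{Main result and basic ideas - Fluid models} \label{sec ideas fluid}

A fluid with density $\rho$, velocity field $u$ and pressure $p=\rho\Psi'(\rho)-\Psi(\rho)$ obeys the Euler equations
\begin{equation} \label{euler}
\partial_t\rho+\divergence(\rho u)=0,\qquad \rho\,\partial_tu+\rho(u\cdot\nabla)u=-\nabla p-\rho\nabla U^M_\rho .
\end{equation}
Its energy is $\frac12\int|u|^2\rho\diff x+\HH_E(\rho)$, where $\HH_E(\rho):=\int\Psi(\rho)\diff x+E^M_{pot}(\rho)$.

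\begin{assumptionsPsi}
$\Psi\in C^1([0,\infty))$ is strictly convex with $\Psi(0)=\Psi'(0)=0$, and $\Psi(s)\geq cs^{1+1/n}$ for large $s$, where $c>0$ and $0<n<3$.
\end{assumptionsPsi}

Let $\psi:=(\Psi')^{-1}$, again extended by zero.

\begin{thm}[Frenkler] \label{thm intro fluid}
$\HH_E$ has a minimizer among the spherically symmetric $\rho\geq0$ of mass $M$. Every minimizer has the form $\rho_0=\psi(E_0-U^M_{\rho_0})$ with some $E_0\in\R$. If there is only one minimizer, then $(\rho_0,0)$ is non-linearly stable under spherically symmetric, energy conserving solutions of \eqref{euler}.
\end{thm}

The precise statements are Theorems \ref{thm minimizers} and \ref{thm stability fluid}. No second variational argument is required, since $\HH_E$ is $\HH_B$ with a velocity space of dimension zero.

\section{Potential theory} \label{sec potential}

We set the gravitational constant to one. MOND is specified by an interpolation function $\lambda:(0,\infty)\to[0,\infty)$, on which we make the assumptions of Frenkler's stability theorems.

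\begin{assumptionsLambda}
There are $\Lambda_1,\Lambda_2>0$ such that
\begin{enumerate}[label=($\Lambda$\arabic*)]
\item $\lambda(\sigma)\geq\Lambda_1/\sqrt\sigma$ for small $\sigma$, \label{L1}
\item $\lambda(\sigma)\leq\Lambda_2/\sqrt\sigma$ for all $\sigma$, \label{L2}
\item $\lambda$ is $C^1$, tends to zero at infinity, and $-\Lambda_2/(2\sigma^{3/2})\leq\lambda'(\sigma)\leq0$ for all $\sigma$. \label{L3}
\end{enumerate}
\end{assumptionsLambda}

Note that \ref{L2} follows from \ref{L3} by integration. A Newtonian acceleration of size $\sigma$ is replaced by $g(\sigma):=\sigma+\lambda(\sigma)\sigma$, with $g(0):=0$. For all $\sigma,\tilde\sigma\geq0$,
\begin{gather}
c\sqrt\sigma\leq g(\sigma)\leq\sigma+\Lambda_2\sqrt\sigma, \label{g size}\\
|g(\sigma)-g(\tilde\sigma)|\leq|\sigma-\tilde\sigma|+2\Lambda_2|\sigma-\tilde\sigma|^{1/2}. \label{g hoelder}
\end{gather}
The lower bound follows from \ref{L1} for small $\sigma$ and from $g(\sigma)\geq\sigma$ otherwise. For \eqref{g hoelder}, integrate $|(\lambda(\sigma)\sigma)'|\leq\Lambda_2/\sqrt\sigma$. Here and below, $c$ and $C$ denote positive constants that may change from line to line.

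\subsection{Mass functions and Mondian potentials}

Let $\rho\geq0$ be spherically symmetric with mass $M$. Write $r=|x|$ and $m_\rho(r):=\int_{|y|<r}\rho\diff y$. By the shell theorem the Newtonian potential satisfies $\nabla U^N_\rho(x)=m_\rho(r)\,x/r^3$. The Mondian potential is therefore $U^M_\rho:=U_{m_\rho}$, where
\[
U_m(r):=\int_1^rg\Big(\frac{m(s)}{s^2}\Big)\diff s .
\]
A different additive constant would only shift $E_0$. We measure differences of mass functions by
\[
N(w):=\int_0^\infty\Big(\frac{|w(r)|^2}{r^2}+\frac{|w(r)|^{3/2}}{r}\Big)\diff r,
\]
so that
\begin{equation} \label{N fields}
4\pi N(m_\rho-m_{\tilde\rho})=\|\nabla U^N_\rho-\nabla U^N_{\tilde\rho}\|_2^2+\|\nabla U^N_\rho-\nabla U^N_{\tilde\rho}\|_{3/2}^{3/2}.
\end{equation}

\begin{defn}
For $A>0$ let $\PA$ be the convex set of non-decreasing functions $m:(0,\infty)\to[0,M]$ with
\[
m(r)\leq Ar^{3/4}\ \text{ for all }r>0\qquad\text{and}\qquad L(m):=\int_1^\infty\frac{M-m(r)}{r}\diff r\leq A .
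\]
A \emph{profile} is a function that lies in some $\PA$. It need not come from a density.
\end{defn}

\begin{lem}[Compactness] \label{lem compact}
Every profile tends to $M$ at infinity. Every sequence in $\PA$ has a subsequence that converges pointwise to an element of $\PA$. If $m_j,m,\mu\in\PA$ and $m_j\to m$ pointwise, then $N(m_j-\mu)\to N(m-\mu)<\infty$.
\end{lem}

\begin{proof}
For $m\in\PA$ and $r>1$ monotonicity gives $(M-m(r))\log r\leq L(m)\leq A$. This proves the first claim. The second follows from Helly's theorem and Fatou's lemma. Finally, two elements of $\PA$ differ at most by
\[
b(r):=Ar^{3/4}\quad(r\leq2),\qquad b(r):=A/\log r\quad(r>2).
\]
Since $N(b)<\infty$, dominated convergence gives the third claim.
\end{proof}

For a profile $m$, \eqref{g size} yields, with constants depending on $m$,
\begin{equation} \label{U prime}
0\leq U_m'\leq Cr^{-5/4}\ \text{ on }(0,1),\qquad c\sqrt{m}/r\leq U_m'\leq C/r\ \text{ on }(1,\infty).
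\end{equation}
Hence
\begin{equation} \label{U size}
U_m(r)\geq-Cr^{-1/4}\ \text{ for all }r>0,\qquad U_m(r)\to\infty\ \text{ as }r\to\infty .
\end{equation}

\subsection{Potential energy}

In MOND only differences of potential energies are finite. Following \citet{Milgrom2010} and \citet{Frenkler}, fix a spherically symmetric reference density $0\leq\bar\rho\in C_c(\R^3)$ of mass $M$, let $Q(\sigma):=\int_0^\sigma\lambda(s)s\diff s$ and set
\[
E^M_{pot}(\rho):=-\frac1{8\pi}\int|\nabla U^N_\rho|^2\diff x-\frac1{4\pi}\int\Big(Q(|\nabla U^N_\rho|)-Q(|\nabla U^N_{\bar\rho}|)\Big)\diff x .
\]
For $\sigma=m/r^2$ we have $r^2(\sigma^2/2+Q(\sigma))=\int_0^mg(s/r^2)\diff s$. Thus, in polar coordinates, $E^M_{pot}(\rho)=P(m_\rho)+\text{const}$, where
\[
P(m):=\int_0^\infty\int_{m(r)}^{\chi(r)}g\Big(\frac s{r^2}\Big)\diff s\diff r,\qquad\chi:=M\,1_{[1,\infty)} .
\]
The constant is the integral over $r>0$ of $r^2Q(m_{\bar\rho}/r^2)-\int_0^{\chi}g(s/r^2)\diff s$. It is finite, because this function is bounded and equals $-M^2/(2r^2)$ for large $r$. We drop it from now on.

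\begin{lem}[Size of the potential energy] \label{lem size}
Let $m:(0,\infty)\to[0,M]$ be non-decreasing with $\int_0^1m^2r^{-2}\diff r<\infty$. Then $P(m)\in(-\infty,\infty]$ is well defined and, with constants depending only on $M$ and $\lambda$,
\[
cL(m)-C-C\int_0^1\frac{m^2}{r^2}\diff r\leq P(m)\leq CL(m).
\]
In particular $P$ is finite on profiles.
\end{lem}

\begin{proof}
For $r<1$ the inner integral lies between $-C(1+m^2/r^2)$ and $0$, since $g(\sigma)\leq C(1+\sigma)$. For $r\geq1$ it lies between $c(M-m)/r$ and $C(M-m)/r$, by \eqref{g size} and $\int_m^M\sqrt s\diff s\geq\frac23\sqrt M(M-m)$.
\end{proof}

\begin{lem}[Expansion of the potential energy] \label{lem expansion}
For every profile $\mu$ there is $\kappa_\mu\in\R$ with the following property. Whenever $m_\rho$ is a profile, $U_\mu\rho$ is integrable and
\[
\Big|P(m_\rho)-\kappa_\mu-\int U_\mu\rho\diff x\Big|\leq(1+2\Lambda_2)\,N(m_\rho-\mu).
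\]
\end{lem}

\begin{proof}
Let $m=m_\rho$. In $P(m)-P(\mu)=\int_0^\infty\int_{m(r)}^{\mu(r)}g(s/r^2)\diff s\diff r$ we replace $g(s/r^2)$ by $g(\mu(r)/r^2)=U_\mu'(r)$. By \eqref{g hoelder} the error is at most $(1+2\Lambda_2)N(m-\mu)$. We are left with
\[
\int_0^\infty U_\mu'\,(\mu-m)\diff r=\int_0^\infty U_\mu'\,(\chi-m)\diff r-\int_0^\infty U_\mu'\,(\chi-\mu)\diff r .
\]
Both integrals on the right converge absolutely by \eqref{U prime}, and the second does not depend on $\rho$. The first equals $\int U_\mu\rho\diff x$, as one sees by inserting $U_\mu(x)=\int_1^{|x|}U_\mu'\diff r$ and applying Tonelli's theorem on $|x|<1$ and on $|x|>1$.
\end{proof}

\section{Finding minimizers} \label{sec minimizers}

\subsection{One variational problem for both situations}

Let $z=(x,v)\in\R^3\times\R^\nu$. In the collisionless situation $\nu=3$. In the fluid situation $\nu=0$: then $v=0$, integration over $v$ is omitted, and $f,\Phi,\phi,k$ stand for $\rho,\Psi,\psi,n$. In both situations
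\[
n=k+\nu/2\in(0,3).
\]
We write $m_f:=m_{\rho_f}$ and
\[
K(f):=\int\Big(\frac{|v|^2}2f+\Phi(f)\Big)\diff z,\qquad\HH(f):=K(f)+P(m_f).
\]
Up to a constant, $\HH$ is $\HH_B$ or $\HH_E$. We minimize it over the convex set
\[
\FM:=\Big\{f\geq0\text{ spherically symmetric}\ \Big|\ \int f\diff z=M,\ K(f)+L(m_f)<\infty\Big\}
\]
and put $h:=\inf_{\FM}\HH$. This set contains all bounded, compactly supported, spherically symmetric $f\geq0$ of mass $M$.

By strict convexity, for every $\eta\in\R$,
\begin{equation} \label{well}
s\mapsto\Phi(s)-\eta s\quad\text{decreases strictly on }[0,\phi(\eta)]\text{ and increases strictly on }[\phi(\eta),\infty).
\end{equation}
Since $\Phi\geq0=\Phi(0)$, this implies
\begin{equation} \label{young}
\Phi(\phi(\eta))\leq\eta\phi(\eta)\qquad\text{and}\qquad\eta s\leq\Phi(s)+\eta\phi(\eta)\quad\text{for }s\geq0 .
\end{equation}
The first inequality and the growth of $\Phi$ give $\phi(a)\leq Ca^k$ for $a\geq1$. Therefore
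\begin{equation} \label{v integral}
\int\phi\big(a-|v|^2/2\big)\diff v\leq Ca^{\nu/2}\phi(a)\leq Ca^n\qquad\text{for }a\geq1 .
\end{equation}

\begin{lem}[Bounds] \label{lem bounds}
$\HH$ is finite and bounded from below on $\FM$. For every $B\in\R$ there is $A>0$ such that $m_f\in\PA$ whenever $f\in\FM$ and $\HH(f)\leq B$.
\end{lem}

\begin{proof}
Let $K=K(f)$ and $\ell:=(1+K)^{-n/3}\leq1$. We take $s=f$ and $\eta=a-|v|^2/2$ in \eqref{young} and integrate over $\{|x|<r\}\times\R^\nu$. With \eqref{v integral} we get
\[
a\,m_f(r)\leq K+Cr^3a^{n+1},\qquad a\geq1 .
\]
For $r\leq\ell$ choose $a\geq1$ such that $r^3a^{n+1}=1+K$. This gives $m_f(r)\leq C(r/\ell)^{3/(n+1)}$. Since $n<3$ and $m_f\leq M$, it follows that
\begin{equation} \label{centre}
m_f(r)\leq C\min(1,r/\ell)^{3/4}\ \text{ for all }r>0,\qquad\text{hence}\qquad\int_0^\infty\frac{m_f^2}{r^2}\diff r\leq\frac C\ell .
\end{equation}
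By Lemma \ref{lem size}, $\HH(f)$ is finite and
\[
\HH(f)\geq K-C(1+K)^{n/3}+cL(m_f),
\]
with constants independent of $f$. As $n<3$, $\HH$ is bounded from below, and an upper bound on $\HH(f)$ bounds $K$ and $L(m_f)$. Together with \eqref{centre} this proves the lemma.
\end{proof}

\begin{rem}
The proof of \eqref{centre} did not use $L(m_f)<\infty$. So if $K(f)<\infty$, the Newtonian part of $E^M_{pot}$ is finite, and by Lemma \ref{lem size} the other part is finite exactly when $L(m_f)$ is. Thus $\FM$ is the admissible set of \citet{Frenkler} in both situations.
\end{rem}

\subsection{The minimizer in a fixed potential}

In a prescribed potential the variational problem can be solved explicitly.

\begin{lem} \label{lem fixed}
Let $\mu$ be a profile and $E(z):=|v|^2/2+U_\mu(x)$.
\begin{enumerate}[label=\alph*)]
\item There is $E_0\in\R$ such that $f_0:=\phi(E_0-E)\in\FM$. Moreover $\rho_{f_0}\leq C|x|^{-3/4}$.
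\item The functional
\[
d_\mu(f):=\int\big(\Phi(f)-\Phi(f_0)+E\,(f-f_0)\big)\diff z
\]
is finite, convex and non-negative on $\FM$. If $d_\mu(f_j)\to0$, then a subsequence of $(f_j)$ converges to $f_0$ in $L^1$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Fix $e\in\R$. By \eqref{U size}, $\phi(e-E)$ vanishes for $x$ outside some ball, and on this ball $e-U_\mu\leq a(x):=C|x|^{-1/4}$, where we take $C$ so large that $a\geq1$ there. By \eqref{v integral} the density of $\phi(e-E)$ is at most $Ca^n\leq Ca^3=C|x|^{-3/4}$, so its mass is finite. By dominated and monotone convergence this mass is continuous in $e$, tends to $0$ as $e\to-\infty$ and tends to $\infty$ as $e\to\infty$. Choose $e=E_0$ such that it equals $M$. By \eqref{young},
\[
\frac{|v|^2}2f_0+\Phi(f_0)\leq(E_0-U_\mu)f_0\leq af_0 .
\]
Since $a\rho_{f_0}\leq C/|x|$ and $\rho_{f_0}$ has compact support, $K(f_0)$ and $L(m_{f_0})$ are finite.

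b) Convexity is clear, and finiteness follows from Lemmas \ref{lem bounds} and \ref{lem expansion}. As $f$ and $f_0$ have the same mass,
\[
d_\mu(f)=\int\Big(\big[\Phi(f)-\eta f\big]-\big[\Phi(f_0)-\eta f_0\big]\Big)\diff z,\qquad\eta:=E_0-E .
\]
By \eqref{well} the integrand is non-negative. If $d_\mu(f_j)\to0$, it tends to zero a.e.\ along a subsequence, and then $f_j\to f_0$ a.e., again by \eqref{well}. The masses being equal, $\|f_j-f_0\|_1=2\int(f_0-f_j)_+\diff z\to0$ by dominated convergence.
\end{proof}

\subsection{Convergence of minimizing sequences}

For $f,f_0\in\FM$ let
\[
d(f,f_0):=\int\Big(\Phi(f)-\Phi(f_0)+\Big(\frac{|v|^2}2+U^M_{f_0}\Big)(f-f_0)\Big)\diff z .
\]

\begin{thm} \label{thm minimizers}
The following holds in both situations.
\begin{enumerate}[label=\alph*)]
\item For every minimizing sequence $(f_j)\subset\FM$ of $\HH$ there is a minimizer $f_0\in\FM$ such that, along a subsequence,
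\[
\|f_j-f_0\|_1\to0,\qquad d(f_j,f_0)\to0,\qquad N(m_{f_j}-m_{f_0})\to0 .
\]
\item Every minimizer satisfies $f_0=\phi(E_0-|v|^2/2-U^M_{f_0})$ a.e.\ for some $E_0\in\R$. The right hand side is continuous with compact support, and $U^M_{f_0}\in C^1(\R^3)$. For all $f\in\FM$ we have $d(f,f_0)\geq0$ and
\begin{equation} \label{taylor}
|\HH(f)-h-d(f,f_0)|\leq CN(m_f-m_{f_0}).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
a) By Lemmas \ref{lem bounds} and \ref{lem compact} we may assume that $m_{f_j}$ converges pointwise to a profile $\mu$, with $N(m_{f_j}-\mu)\to0$. Take $f_0$ and $d_\mu$ from Lemma \ref{lem fixed}, and choose $A$ so large that $\PA$ contains $\mu$, $m_{f_0}$ and all $m_{f_j}$. Up to a constant, $d_\mu(f)$ equals $K(f)+\int U_\mu\rho_f\diff x$. So by Lemma \ref{lem expansion} there is $\kappa\in\R$ with
\begin{equation} \label{key}
|\HH(f)-\kappa-d_\mu(f)|\leq CN(m_f-\mu)\qquad\text{for all }f\in\FM .
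\end{equation}
We use this inequality three times.

First take $f=f_j$. This shows that $d_\mu(f_j)\to D:=h-\kappa$, and so $D\geq0$.

Next take $f=(1-\tau)f_j+\tau f_0\in\FM$ with $0<\tau<1$. Since $d_\mu$ is convex and $d_\mu(f_0)=0$,
\[
D\leq\HH(f)-\kappa\leq(1-\tau)\,d_\mu(f_j)+CN\big((1-\tau)m_{f_j}+\tau m_{f_0}-\mu\big).
\]
Let $j\to\infty$. By Lemma \ref{lem compact} and $N(\tau w)\leq\tau^{3/2}N(w)$,
\[
D\leq(1-\tau)D+C\tau^{3/2}N(m_{f_0}-\mu).
\]
Hence $D\leq C\tau^{1/2}N(m_{f_0}-\mu)$, and $\tau\to0$ gives $D=0$. Thus $d_\mu(f_j)\to0$, and by Lemma \ref{lem fixed} a subsequence of $(f_j)$ converges to $f_0$ in $L^1$. Consequently $\mu=m_{f_0}$, so that $U_\mu=U^M_{f_0}$ and $d_\mu=d(\cdot,f_0)$.

Finally take $f=f_0$. Now \eqref{key} reads $\HH(f_0)=\kappa=h$, so $f_0$ is a minimizer.

b) Apply this argument to the constant sequence formed by a given minimizer. It shows that the minimizer is the function $f_0$ of Lemma \ref{lem fixed} for its own mass function $\mu$. This gives its form and the sign of $d$, and \eqref{key} becomes \eqref{taylor}. From $\rho_{f_0}\leq C|x|^{-3/4}$ we get $\mu(r)\leq Cr^{9/4}$. Hence the continuous function $U_\mu'=g(\mu/r^2)$ tends to zero as $r\to0$, and $U^M_{f_0}\in C^1(\R^3)$. Thus $E$ is continuous and tends to infinity as $|z|\to\infty$, so $\phi(E_0-E)$ is continuous with compact support.
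\end{proof}

\begin{rem}
Minimizers are equilibria. In the collisionless situation $f_0$ is a function of $E$, which is constant along the characteristics of \eqref{boltzmann}. In the fluid situation $p=\rho_0\Psi'(\rho_0)-\Psi(\rho_0)=\int_0^{E_0-U^M_{\rho_0}}\psi(\eta)\diff\eta$, so $\nabla p=-\rho_0\nabla U^M_{\rho_0}$.
\end{rem}

\section{Stability} \label{sec stability}

In both situations we use Frenkler's distance from a minimizer $f_0$,
\[
\dist(f,f_0):=d(f,f_0)+\|\nabla U^N_{\rho_f}-\nabla U^N_{\rho_{f_0}}\|_2+\|\nabla U^N_{\rho_f}-\nabla U^N_{\rho_{f_0}}\|_{3/2}.
\]

\begin{lem} \label{lem lyapunov}
Let $f_0$ be the only minimizer of $\HH$ over $\FM$, and let $(f_j)\subset\FM$. Then $\dist(f_j,f_0)\to0$ if and only if $\HH(f_j)\to h$.
\end{lem}

\begin{proof}
If $\dist(f_j,f_0)\to0$, then $\HH(f_j)\to h$ by \eqref{taylor} and \eqref{N fields}. Conversely, let $\HH(f_j)\to h$. By Theorem \ref{thm minimizers} a), uniqueness and \eqref{N fields}, every subsequence has a further subsequence along which $\dist(f_j,f_0)\to0$.
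\end{proof}

\subsection{Stability in the collisionless situation}

\begin{thm} \label{thm stability collisionless}
Let $\nu=3$ and let $f_0$ be the only minimizer. For every $\epsilon>0$ there is $\delta>0$ with the following property. If $f$ is a solution of \eqref{boltzmann} with $f(t)\in\FM$ and $\HH(f(t))\leq\HH(f(0))$ for all $t\geq0$, then
\[
\dist(f(0),f_0)<\delta\quad\Longrightarrow\quad\dist(f(t),f_0)<\epsilon\ \text{ for all }t\geq0 .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem lyapunov} there is $\gamma>0$ such that $\HH-h<\gamma$ implies $\dist(\cdot,f_0)<\epsilon$ on $\FM$, and there is $\delta>0$ such that $\dist(\cdot,f_0)<\delta$ implies $\HH-h<\gamma$. Now use $\HH(f(t))\leq\HH(f(0))$.
\end{proof}

This contains Theorem 4.4 of \citet{Frenkler}. The ``reasonable'' solutions considered there stay, by definition, non-negative, spherically symmetric, bounded and compactly supported, and they conserve mass, energy and $\iint\Phi(f)\diff x\diff v$. So they remain in $\FM$ and conserve $\HH$.

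\subsection{Stability in the fluid situation}

\begin{thm} \label{thm stability fluid}
Let $\nu=0$ and let $\rho_0$ be the only minimizer. For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $(\rho,u)$ be a solution of \eqref{euler} on $[0,T)$, $0<T\leq\infty$, and put $E_{kin}(t):=\frac12\int|u(t)|^2\rho(t)\diff x$. If $\rho(t)\in\FM$ and $E_{kin}(t)+\HH(\rho(t))\leq E_{kin}(0)+\HH(\rho(0))$ for all $t$, then
\[
E_{kin}(0)+\dist(\rho(0),\rho_0)<\delta\quad\Longrightarrow\quad E_{kin}(t)+\dist(\rho(t),\rho_0)<\epsilon\ \text{ for all }t\in[0,T).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem lyapunov} choose $0<\gamma\leq\epsilon/2$ such that $\HH-h<\gamma$ implies $\dist(\cdot,\rho_0)<\epsilon/2$, and then $0<\delta\leq\gamma/2$ such that $\dist(\cdot,\rho_0)<\delta$ implies $\HH-h<\gamma/2$. Then $E_{kin}(t)+(\HH(\rho(t))-h)<\gamma$ for all $t$. Both summands are non-negative, so each is less than $\gamma$.
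\end{proof}

In the same way as above, this contains Theorem 4.6 of \citet{Frenkler}. As in that work, the existence of time dependent solutions is not part of the assertion. The proofs of Theorems \ref{thm intro collisionless} and \ref{thm intro fluid} are now complete.

\section{Discussion of the assumptions} \label{sec discussion}

Spherical symmetry enters through the shell theorem, which makes the potential energy a functional of one monotone function. Our argument says nothing about perturbations without this symmetry.

Assumption \ref{L3} was needed only for \eqref{g hoelder}. \citet[Theorem 3.5]{Frenkler} obtains the bare existence of a fluid minimizer, though not its form or its stability, for measurable $\lambda$ satisfying only \ref{L1} and \ref{L2}. This also follows from Lemmas \ref{lem compact}, \ref{lem size} and \ref{lem bounds}, which do not use \eqref{g hoelder}. Indeed, a minimizing sequence $(\rho_j)$ is bounded in $L^{1+1/n}$, because $s^{1+1/n}\leq C(s+\Psi(s))$. A subsequence converges weakly to some spherically symmetric $\rho_0\geq0$, and then $m_{\rho_j}\to m_{\rho_0}$ pointwise. By Lemma \ref{lem compact}, $m_{\rho_0}$ is a profile, $\rho_0$ has mass $M$, and $\nabla U^N_{\rho_j}-\nabla U^N_{\rho_0}\to0$ in $L^2\cap L^{3/2}$. The inner integral in $P(m_{\rho_j})$ is at least $-Cr^{-1/2}1_{(0,1)}(r)$, so Fatou's lemma gives $P(m_{\rho_0})\leq\liminf P(m_{\rho_j})$. Finally $K$ is convex and, by Fatou's lemma, lower semicontinuous, hence weakly lower semicontinuous. So $\rho_0$ is a minimizer.

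\section{Verifying the uniqueness condition for polytropes} \label{sec unique}

\citet[Section 6]{Frenkler} checks uniqueness numerically for $\Psi(\rho)=\rho^2/2$ and $\lambda(\sigma)=\sigma^{-1/2}$. We prove it for all polytropes and all $\lambda$ covered by the stability theorems. The strategy, to find an interpolation of densities along which the functional is convex, is that of \citet{McCann} and \citet{DYY}. Here we interpolate the reciprocal radii of the mass shells.

\begin{prop}
Let $\Phi(s)=cs^{1+1/k}$ with $k>0$ and $n=k+\nu/2<3$. Then $\HH$ has exactly one minimizer in $\FM$.
\end{prop}

\begin{proof}
Consider states of the form $f=\phi(a(x)-|v|^2/2)$ with $a\geq0$. By scaling, $\rho_f=c_1a^n$ and $K(f)=c_2\int\rho_f^{1+1/n}\diff x$ with $c_1,c_2>0$. So each density belongs to exactly one such state, and by Theorem \ref{thm minimizers} all minimizers are of this form. It therefore suffices to compare densities.

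The density $\rho$ of a minimizer is continuous, radially non-increasing and compactly supported, so it is positive exactly on an open ball. There $m_\rho$ has a $C^1$ inverse $r(s)$, $0<s<M$. The function $y:=1/r$ satisfies $y'<0$, $y(0+)=\infty$ and $y(M-)>0$. Conversely, every $C^1$ function $y$ with these properties comes from a compactly supported density of mass $M$, given by
\[
\rho(r(s))=\frac1{4\pi r(s)^2r'(s)}=\frac{y(s)^4}{4\pi|y'(s)|}.
\]
Thus
\[
K=c_2\int_0^M\rho(r(s))^{1/n}\diff s=c_3\int_0^M\big(y^{4/3}|y'|^{-1/3}\big)^{3/n}\diff s .
\]
If this is finite, the state lies in $\FM$, and Fubini's theorem and the substitution $t=1/q$ give
\[
P=\int_0^M\int_1^{r(s)}g\Big(\frac s{q^2}\Big)\diff q\diff s=\int_0^M\int_{y(s)}^1s\big(1+\lambda(st^2)\big)\diff t\diff s .
\]
Since $\lambda$ is non-increasing, $P$ is convex in $y$. So is $K$, because $(\alpha,\beta)\mapsto\beta(\alpha/\beta)^{4/3}$ is convex on $(0,\infty)^2$ and $t\mapsto t^{3/n}$ is increasing and strictly convex.

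Let $y_0$ and $y_1$ belong to minimizers. Then $(y_0+y_1)/2$ belongs to a state in $\FM$, for which $\HH\geq h$. So the convexity inequality for $K$ is an equality. By the strict convexity of $t^{3/n}$ this forces $y_0^4/|y_0'|=y_1^4/|y_1'|$, that is $(r_0^3)'=(r_1^3)'$. Since $r_0(0+)=r_1(0+)=0$, the two minimizers coincide.
\end{proof}

Hence Theorems \ref{thm stability collisionless} and \ref{thm stability fluid} apply, for every mass $M>0$, to the collisionless polytropes with $0<k<3/2$ and to the fluid polytropes with $0<n<3$.

\end{document}
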